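\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\stir}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}

\begin{document}

\title[The corrected Durfee inequality]{The corrected Durfee inequality for complete intersections with a common Newton polyhedron}
\author{Claude}
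\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the geometric genus of a Newton non-degenerate complete intersection, whose equations have the same Newton polyhedron, by the Milnor numbers of the coordinate sections of one hypersurface. As a consequence we prove the inequality $C_{n,r}\,p_g\leqslant\mu$ conjectured by Kerner and N\'emethi for these singularities in every dimension $n\geqslant 8$ and every codimension $r$, and also for $n=6,7$ when $r\neq 2$. The polyhedron is not assumed to be large.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,0)\subseteq(\bC^N,0)$ be an isolated complete intersection singularity of dimension $n$ and codimension $r=N-n$. Its \emph{Milnor number} $\mu$ is the middle Betti number of a smoothing, and its \emph{geometric genus} $p_g$ is the dimension of $H^{n-1}(Y,\mathcal{O}_Y)$ for a resolution $Y\to X$. Durfee \cite{Dur78} conjectured that $6p_g\leqslant\mu$ when $n=2$, and the expected bound in higher dimension was $(n+1)!\,p_g\leqslant\mu$.

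\vskip 2mm

For hypersurfaces this bound is now a theorem. Yau and Zhang \cite{YZ06} proved it in the weighted homogeneous case, and Liu, Yau and Zhang \cite{LYZ26} have recently proved a sharper inequality for all isolated hypersurface singularities of dimension at least three. Their introduction also discusses the surface case and a proof proposed by Du. In higher codimension the bound is false. Kerner and N\'emethi \cite{KN12,KN13} found counterexamples and conjectured that, for $n\geqslant3$,
\begin{equation}\label{KN}
C_{n,r}\,p_g\leqslant\mu,\qquad\text{where}\qquad C_{n,r}=\frac{\binom{n+r-1}{n}\,(n+r)!}{\stir{n+r}{r}\,r!}
\end{equation}
and $\stir{n+r}{r}$ is a Stirling number of the second kind. Surfaces behave differently, and we refer to Enokizono \cite{Eno21} for that case.

\vskip 2mm

Kerner and N\'emethi proved (\ref{KN}) for homogeneous complete intersections in \cite{KN13}. In \cite{KN17} they proved it for Newton non-degenerate ones whose Newton polyhedra are sufficiently large multiples of fixed polyhedra. They also showed there that the bound is asymptotically sharp exactly when all the equations have the same polyhedron. Their argument compares the first two terms of an Ehrhart expansion, and they left open the case of polyhedra of arbitrary size \cite[\S1.4]{KN17}.

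\vskip 2mm

Our goal is to remove the size assumption in this extremal case. We show in Theorem \ref{main} that (\ref{KN}) holds for every non-degenerate complete intersection with a common convenient Newton polyhedron, provided that $n\geqslant 6$ and $(n,r)\neq(6,2),(7,2)$. This covers the complete intersections defined by general elements of any monomial ideal of finite colength. We do not prove the full conjecture. The remaining pairs $(n,r)$, equations with different polyhedra and degenerate singularities are not settled here.

\vskip 2mm

In Section \S2 we recall the combinatorial formulas for $\mu$ and $p_g$. We rewrite $\mu$ as a positive combination of the Milnor numbers of the coordinate sections of a single function $f$.

\vskip 2mm

In Section \S3 we read $p_g$ from the Poincar\'e series of the multiplier ideals of the monomial ideal. We compute this series with a reduction generated by $f$ and by products $x_i\,\partial f/\partial x_i$. Separating the two factors of these products, we bound its numerator by a sum over the coordinate subspaces (see Proposition \ref{splitting}).

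\vskip 2mm

The main estimate is Theorem \ref{frobenius} in Section \S4, which controls each of these summands by an argument in positive characteristic. The comparison of differential operators with the Cartier operator is also the method used for hypersurfaces in \cite{LYZ26}, where the operators have order less than $p$. We need orders up to a multiple of $p$, and we reach them by means of the Artin--Hasse exponential, as in the work of Dwork \cite{Dwo62} and Adolphson--Sperber \cite{AS89}.

\vskip 2mm

Finally, in Section \S5 we prove the inequality between Stirling numbers that leads to (\ref{KN}).

\section{Preliminaries}

Let $R=\bC[[x_1,\dots,x_N]]$, with maximal ideal $\fm$, and let $\fq\subseteq\fm$ be an $\fm$-primary monomial ideal. We denote by $P\subseteq\bR^N_{\geqslant0}$ its Newton polyhedron. It is \emph{convenient}, that is, it meets all the coordinate axes. We may assume that $\fq$ is integrally closed, so $x^a\in\fq$ if and only if $a\in P$. For $a\in\bR^N_{\geqslant0}$ set
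$$h(a)=\min_F\,\langle w_F,a\rangle,$$
where $F$ runs over the compact facets of $P$ and $\langle w_F,\cdot\rangle=1$ is the equation of $F$. The vectors $w_F$ have positive entries. Hence $h$ is homogeneous, superadditive, increasing in each variable and positive away from the origin. Moreover $P=\{h\geqslant1\}$.

\vskip 2mm

Write $\one=(1,\dots,1)$. By Howald's theorem \cite{How01}, the multiplier ideals of $\fq$ are
$$\J(\fq^k)=\left(x^a \ |\ h(a+\one)>k\right).$$
We take this as the definition for any $k\in\bZ$ and over any field. Thus $\J(\fq^k)=R$ for $k\leqslant0$, and $\fq\,\J(\fq^k)\subseteq\J(\fq^{k+1})$. We will denote
$$E(k)=\dim_\bC R/\J(\fq^k)=\#\{a\in\bZ^N_{>0}\ |\ h(a)\leqslant k\}.$$

Given $S\subseteq\{1,\dots,N\}$, let $R_S=\bC[[x_i\,|\,i\in S]]$. The subscript $S$ on a function or an ideal will mean its image in $R_S$. Let $v_S$ be $|S|!$ times the volume of $\bR^S_{\geqslant0}\smallsetminus P$, with $v_\emptyset=1$.

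\vskip 2mm

Throughout the paper, $X\subseteq(\bC^N,0)$ is a complete intersection of dimension $n=N-r\geqslant3$, defined by $r\geqslant 1$ equations that have Newton polyhedron $P$ and are non-degenerate in the sense used in \cite{KN17}. This holds for general coefficients. Non-degeneracy enters only through the following formulas of Morales \cite{Mor84}, and of Oka \cite{Oka90} and Bivi\`a-Ausina \cite{Biv07} (see also \cite[\S\S2--3]{KN17}):
\begin{align}
p_g(X)&=\sum_{k=0}^r(-1)^{r-k}\binom rk E(k),\label{pg}\\
\mu(X)&=\sum_{T}(-1)^{N-|T|}\binom{|T|-1}{r-1}v_T.\label{mu}
\end{align}
Here $T$ runs over all the subsets of $\{1,\dots,N\}$, and $\binom{-1}{r-1}=(-1)^{r-1}$.

\vskip 2mm

We also fix a polynomial $f$ with integer coefficients and Newton polyhedron $P$, non-degenerate in the sense of Kouchnirenko. This means that, for any compact face $F$, the functions $x_i\,\partial f_F/\partial x_i$ have no common zero in $(\bC^*)^N$, where $f_F$ is the part of $f$ supported on $F$. We write $f_i=\partial f/\partial x_i$. The restrictions $f_S$ are again convenient and non-degenerate. Let $\mu_S\geqslant 0$ be the Milnor number of $f_S$, with $\mu_\emptyset=1$.

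\begin{proposition}\label{milnor}
We have
$$\mu(X)=\sum_{|S|>n}\binom{|S|-1}{n}\mu_S.$$
\end{proposition}

\begin{proof}
Kouchnirenko's formula \cite{Kou76} reads $\mu_S=\sum_{T\subseteq S}(-1)^{|S|-|T|}v_T$, so $v_T=\sum_{S\subseteq T}\mu_S$. After substituting in (\ref{mu}), the coefficient of $\mu_S$ for $|S|=m$ is
$$\sum_{j=m}^N(-1)^{N-j}\binom{N-m}{j-m}\binom{j-1}{r-1}.$$
This is the finite difference of order $N-m$, at $j=m$, of the polynomial $\binom{j-1}{r-1}$. It vanishes if $N-m\geqslant r$. Otherwise it equals $\binom{m-1}{r-1-N+m}=\binom{m-1}{n}$.
\end{proof}

We will use two more known results.
\begin{itemize}
\item (L\^e--Greuel formula, \cite[Ch.~II, 1.2]{Tei73}, \cite{Gre75}) If $|S|\geqslant2$ and $z\in S$, then
\begin{equation}\label{LG}
\dim_\bC R_S/\left(f_S,\ (f_i)_S\ |\ i\in S\smallsetminus\{z\}\right)=\mu_S+\mu_{S\smallsetminus\{z\}}.
\end{equation}
\item (Durfee's inequality for hypersurfaces, \cite[Theorem 1 and \S1.2]{LYZ26}) An isolated hypersurface singularity in $\bC^m$, $m\geqslant4$, satisfies $m!\,p_g\leqslant\mu$. By (\ref{pg}) with one equation, this gives
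\begin{equation}\label{hyp}
\dim_\bC R_S/\J(\fq_S)\leqslant\frac{\mu_S}{|S|!}\qquad\text{for }|S|\geqslant4.
\end{equation}
If $f_S$ is smooth, then $\fq_S$ contains a variable and both sides of (\ref{hyp}) vanish.
\end{itemize}

\section{The Poincar\'e series of the multiplier ideals}

Formula (\ref{pg}) says that $p_g(X)$ is the coefficient of $t^r$ in $(1-t)^r\sum_kE(k)t^k$. In this section we express the series $\sum_kE(k)t^k$ by means of a reduction of $\fq$, and then we split that reduction along the coordinate subspaces.

\vskip 2mm

Fix an index $z\in\{1,\dots,N\}$ and set
$$\fb=\left(f,\ x_if_i\ |\ i\neq z\right)\subseteq\fq,\qquad H(k)=\dim_\bC R/\left(\fb+\J(\fq^k)\right).$$
The next lemma is a standard consequence of the Cohen--Macaulay property. The same technique is applied to general multiplier ideals in \cite{AMNB22}.

\begin{lemma}\label{series}
We have $\sum_kH(k)t^k=(1-t)^N\sum_kE(k)t^k$. In particular, $p_g(X)$ is the coefficient of $t^r$ in $(1-t)^{-n}\sum_kH(k)t^k$.
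\end{lemma}

\begin{proof}
Let $F$ be a compact face of $P$. The polynomial $f_F$ is weighted homogeneous with positive weights. By Euler's relation, a common zero of $f_F$ and of the $x_i\,\partial f_F/\partial x_i$ with $i\neq z$ is also a zero of $x_z\,\partial f_F/\partial x_z$. Thus there is no such zero in the torus. By the criterion of \cite{Sai96}, this says that $\fb$ is a reduction of $\fq$.

\vskip 2mm

The normalized extended Rees algebra of $\fq$, taken over the polynomial ring, is the semigroup ring of the cone $\{(a,k)\ |\ a\geqslant0,\ k\leqslant h(a)\}$. Its canonical module is maximal Cohen--Macaulay and is spanned by the interior lattice points \cite[Theorem 6.3.5]{BH93}, so it is isomorphic to $\bigoplus_{k\in\bZ}\J(\fq^k)t^k$. Taking the quotient by $t^{-1}$, we find that
$$G=\bigoplus_{k\geqslant0}\J(\fq^k)/\J(\fq^{k+1})$$
is a graded Cohen--Macaulay module of dimension $N$. Since $\fb$ is a reduction, its $N$ generators give a system of parameters of degree one, hence a regular sequence on $G$. The quotient of $G$ by this sequence is therefore the graded module associated to the induced filtration of $R/\fb$ (cf.~\cite{VV78}). Comparing Hilbert series, we get
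$$\sum_k\left(H(k+1)-H(k)\right)t^k=(1-t)^N\sum_k\left(E(k+1)-E(k)\right)t^k.$$
As $H(0)=E(0)=0$, the result follows after multiplying by $t/(1-t)$.
\end{proof}

For any subset $S$ containing $z$, consider the algebra that appears in (\ref{LG}) and the colengths of its multiplier ideals:
$$B_S=R_S/\left(f_S,\ (f_i)_S\ |\ i\in S\smallsetminus\{z\}\right),\qquad H_S(k)=\dim_\bC B_S/\J(\fq_S^k)B_S.$$
Notice that $H_S(k)=0$ for $k\leqslant0$.

\begin{proposition}\label{splitting}
For any $k\in\bZ$ we have
$$H(k)\leqslant\sum_{S\ni z}H_S\left(k-N+|S|\right).$$
\end{proposition}

\begin{proof}
Let $A=R/(\fb+\J(\fq^k))$. For a subset $T$ not containing $z$, set $\varphi_T=\prod_{i\in T}f_i$. Let $A_j$ be the ideal of $A$ generated by the $\varphi_T$ with $|T|=j$. We obtain a filtration
$$A=A_0\supseteq A_1\supseteq\dots\supseteq A_N=0.$$
Fix $T$ with $|T|=j$ and let $S$ be its complement. We claim that the class of $\varphi_T$ in $A_j/A_{j+1}$ generates a quotient of $B_S/\J(\fq_S^{k-j})B_S$.

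\vskip 2mm

This class is annihilated by $f$, and by $x_i$ for $i\in T$, because $f$ and $x_if_i$ belong to $\fb$. It is annihilated by $f_i$ for $i\in S\smallsetminus\{z\}$, because $f_i\varphi_T\in A_{j+1}$. Finally, let $x^a\in\J(\fq_S^{k-j})$. Any monomial of $x_1\cdots x_N\cdot x^a\varphi_T$ has exponent
$$a+\one_S+\sum_{i\in T}c_i,$$
where $\one_S$ is the indicator vector of $S$ and $c_i\in P$ is an exponent of $x_if_i$. The value of $h$ on this vector is at least $h(a+\one_S)+j>k$. Thus $x^a\varphi_T\in\J(\fq^k)$, and the claim is proved. Adding over all $T$ we get the result.
\end{proof}

\section{An estimate in positive characteristic}

We now bound the partial sums of the functions $H_S$. To simplify the notation we assume that $S=\{1,\dots,m\}$ and $z=m$, and we drop the subscript $S$ from $R_S$, $B_S$, $\fq_S$ and $f_S$ until the end of the proof below. As usual, $y_+=\max\{y,0\}$.

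\begin{theorem}\label{frobenius}
Assume that $m\geqslant2$ and let $e=\dim_\bC B$. Then, for any integer $l\geqslant1$,
$$\sum_{k=1}^lH_S(k)\leqslant e\int_{[0,1]^{m-1}}\left(l-u_1-\dots-u_{m-1}\right)_+\,du.$$
\end{theorem}

\begin{proof}
The numbers $e$ and $H_S(1),\dots,H_S(l)$ are determined by the ranks of finitely many integer matrices. For $e$ this uses Nakayama's lemma, to ensure that a fixed power of the maximal ideal vanishes in $B$. Hence they do not change when we reduce modulo a large prime $p$. From now on
$$R=\bF_p[[x_1,\dots,x_m]],\qquad\fj=(f_1,\dots,f_{m-1}),\qquad B=R/\left((f)+\fj\right),$$
and dimensions are taken over $\bF_p$. Any monomial of $x_1\cdots x_mf_i$ is a proper multiple of a monomial of $f$, because $m\geqslant2$. Therefore $\fj\subseteq\J(\fq)$.

\vskip 2mm

On the ring $V=R[\xi]/(\xi^{pl})$ we have the commuting operators
$$D_0=\frac{\partial}{\partial\xi}+f,\qquad D_i=\frac{\partial}{\partial x_i}+\xi f_i\quad(1\leqslant i<m).$$
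Jacobson's formula $(\partial+g)^p=\partial^p+g^p+\partial^{p-1}(g)$ shows that $D_i^p$ is the multiplication by $\xi^pf_i^p$ for $1\leqslant i<m$. Writing $D^\gamma=D_1^{\gamma_1}\cdots D_{m-1}^{\gamma_{m-1}}$, we define
$$K=D_0V+\sum_{i=1}^{m-1}D_i^pV+\sum_{\gamma}D^\gamma\J(\fq),\qquad M=V/K.$$
Here $\J(\fq)\subseteq R$ is placed in degree zero with respect to $\xi$. We will estimate $\dim M$ from above and from below.

\vskip 2mm

\emph{Upper bound.} For $0\leqslant k<pl$, let $K_k\subseteq R$ be the space of coefficients of $\xi^k$ in the elements of $K$ of degree at most $k$. It contains $fR$, as we see from $D_0(g\xi^k)$. If $|\gamma|=k$, the coefficient of $\xi^k$ in $D^\gamma g$ is $g\prod_if_i^{\gamma_i}$, so $K_k\supseteq\fj^k\J(\fq)\supseteq\fj^{k+1}$. It also contains $f_i^pR$. This follows from $D_i^pV\subseteq K$ if $k\geqslant p$, and from the previous inclusion if $k<p$.

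\vskip 2mm

Filtering by the powers of $\fj$, we see that the ideal $(f,f_1^p,\dots,f_{m-1}^p)+\fj^{k+1}$ has colength at most $e$ times the number of $\gamma\in\{0,\dots,p-1\}^{m-1}$ with $|\gamma|\leqslant k$. Since $\dim M=\sum_k\dim R/K_k$, we get
\begin{equation}\label{upper}
\dim M\leqslant e\sum_{\gamma\in\{0,\dots,p-1\}^{m-1}}\left(pl-|\gamma|\right)_+.
\end{equation}

\emph{Descent.} The space $K$ is stable under $x_i$ and $D_i$ for $1\leqslant i<m$. On $M$ these operators satisfy $[D_i,x_j]=\delta_{ij}$ and $D_i^p=0$. We use the usual argument of Cartier descent. For $j<p$ we have
$$x_1^jD_1^j\,v\equiv(-1)^jj!\,v\pmod{D_1M},$$
so $\ker D_1^j\subseteq D_1M$. It follows that $D_1^j$ induces an isomorphism from $M/D_1M$ onto $D_1^jM/D_1^{j+1}M$, and hence $\dim M=p\dim M/D_1M$. The remaining pairs $x_i,D_i$ act on $M/D_1M$. Repeating the argument, we obtain
\begin{equation}\label{descent}
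\dim M=p^{m-1}\dim\overline M,\qquad\text{where}\quad\overline M=V\Big/\Big(\J(\fq)+\sum_{i=0}^{m-1}D_iV\Big).
\end{equation}

\emph{Lower bound.} Let $\operatorname{AH}(T)\in\bF_p[[T]]$ be the reduction of the Artin--Hasse exponential $\exp(\sum_{j\geqslant0}T^{p^j}/p^j)$. It satisfies $T\operatorname{AH}'(T)=\operatorname{AH}(T)\sum_jT^{p^j}$. Write $f=\sum_b\lambda_bx^b$ and consider the unit
$$U=\prod_b\operatorname{AH}(\lambda_b\,\xi x^b)\in V.$$
The coefficient of $\xi^j$ in $U$ belongs to $\fq^j$, and
$$\frac{\partial U}{\partial\xi}=U\sum_{j\geqslant0}\xi^{p^j-1}f^{p^j},\qquad\frac{\partial U}{\partial x_i}=U\sum_{j\geqslant0}\xi^{p^j}x_i^{p^j-1}f_i^{p^j}.$$
Therefore, for any $v\in V$,
\begin{equation}\label{conj}
U\,D_0v\equiv\frac{\partial(Uv)}{\partial\xi}\pmod{f^p},\qquad U\,D_iv\equiv\frac{\partial(Uv)}{\partial x_i}\pmod{f_i^p}.
\end{equation}

For $0\leqslant s<p$, let $\Phi_s:V\to R[\xi]/(\xi^l)$ be the continuous linear map that sends
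$$x^{pa+(p-1,\dots,p-1,s)}\,\xi^{pk+p-1}\longmapsto x^a\xi^k$$
and all other monomials to zero. It satisfies $\Phi_s(g^pv)=g\,\Phi_s(v)$ for $g\in R$. It vanishes on the images of $\partial/\partial\xi$ and of $\partial/\partial x_i$ for $i<m$. Moreover, the map $(\Phi_0,\dots,\Phi_{p-1})$ is onto. Set
$$W=\bigoplus_{k=0}^{l-1}\left(B/\J(\fq^{k+1})B\right)\xi^k,$$
and let $\Psi:V\to W^{\oplus p}$ be the surjection induced by $v\mapsto(\Phi_s(Uv))_s$. By (\ref{conj}), $\Psi$ vanishes on $D_iV$ for $0\leqslant i<m$.

\vskip 2mm

Let us check that it also vanishes on any $g\in\J(\fq)$. The coefficient of $\xi^{pk+p-1}$ in $Ug$ belongs to $\J(\fq^{p(k+1)})$. Suppose that it contains a monomial $x^c$ with $c=pa+(p-1,\dots,p-1,s)$. Then $c+\one\leqslant p(a+\one)$, so
$$p\,h(a+\one)\geqslant h(c+\one)>p(k+1).$$
Thus $x^a\in\J(\fq^{k+1})$, as required. We conclude that $\Psi$ factors through $\overline M$, and (\ref{descent}) gives
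\begin{equation}\label{lower}
\dim M\geqslant p^m\dim W=p^m\sum_{k=1}^lH_S(k).
\end{equation}

To finish, we compare (\ref{upper}) and (\ref{lower}) and divide by $p^m$. The right hand side of (\ref{upper}) becomes $e$ times a Riemann sum for the integral in the statement, and we let $p$ tend to infinity.
\end{proof}

\begin{remark}
Eriksson and Freixas i Montplet \cite{EF26} conjecture that the spectrum of an isolated hypersurface singularity is dominated in convex order by a sum of uniform variables. Theorem \ref{frobenius} is a statement of the same kind for the filtration induced by the integer multiplier ideals on $B_S$.
\end{remark}

We can now bound the geometric genus. For $m>n$ we set
\begin{equation}\label{defb}
b_m=\frac{(m-n)!}{m!}\stir{m}{m-n}=\frac1{m!}\sum_{j=0}^{m-n}(-1)^j\binom{m-n}{j}(m-n-j)^m.
\end{equation}
With this notation $C_{n,r}=\binom{N-1}{n}/b_N$.

\begin{theorem}\label{genus}
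For any $n\geqslant3$ and $r\geqslant1$ we have
$$p_g(X)\leqslant\sum_{m=n+1}^N\left(\frac mN\,b_m+\frac{N-m}{N}\,b_{m+1}\right)\sum_{|S|=m}\mu_S.$$
\end{theorem}

\begin{proof}
Fix $z$. For $S\ni z$ with $|S|=m$, let $g_S$ be the coefficient of $t^{m-n}$ in $(1-t)^{-n}\sum_kH_S(k)t^k$. By Lemma \ref{series} and Proposition \ref{splitting},
$$p_g(X)\leqslant\sum_{S\ni z}g_S.$$
If $m\leqslant n$, then $g_S=0$. If $m=n+1$, then $g_S=H_S(1)\leqslant b_{n+1}\mu_S$ by (\ref{hyp}).

\vskip 2mm

Assume that $m\geqslant n+2$. The integral in Theorem \ref{frobenius} is the backward difference of order $m-1$ of the function $l_+^m/m!$. Using (\ref{LG}), that theorem says that
$$\frac{1}{1-t}\sum_kH_S(k)t^k\ \leqslant\ \left(\mu_S+\mu_{S\smallsetminus\{z\}}\right)(1-t)^{m-1}\sum_{l\geqslant0}\frac{l^m}{m!}\,t^l$$
coefficient by coefficient. We multiply by $(1-t)^{1-n}$, which has non-negative coefficients, and take the coefficient of $t^{m-n}$. By (\ref{defb}) we get
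$$g_S\leqslant b_m\left(\mu_S+\mu_{S\smallsetminus\{z\}}\right).$$
Altogether,
$$p_g(X)\leqslant\sum_{|S|>n,\ z\in S}b_{|S|}\,\mu_S+\sum_{|S|>n,\ z\notin S}b_{|S|+1}\,\mu_S.$$
The statement is the average of these inequalities over the $N$ choices of $z$.
\end{proof}

\section{The corrected Durfee inequality}

Proposition \ref{milnor} and Theorem \ref{genus} involve the same non-negative numbers $\mu_S$, so it only remains to compare their coefficients. For this purpose we use the moments
$$M_i(s)=\int_{[0,1]^s}(u_1+\dots+u_s)^i\,du=\frac{i!\,s!}{(i+s)!}\stir{i+s}{s},$$
in terms of which $b_{n+s}=M_n(s)/n!$.

\begin{lemma}\label{moments}
For any $i,s\geqslant1$ we have
$$M_i(s)\leqslant\min\left\{s,\ \frac{3s+i-1}{6}\right\}M_{i-1}(s).$$
\end{lemma}

\begin{proof}
Write $\Sigma=u_1+\dots+u_s$. The first bound holds because $\Sigma\leqslant s$, and the second is an equality for $i=1$. For $i\geqslant2$, symmetry and integration by parts give
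$$M_i(s)-\frac s2M_{i-1}(s)=s\int\left(u_1-\tfrac12\right)\Sigma^{i-1}=\frac{s(i-1)}{2}\int u_1(1-u_1)\Sigma^{i-2}.$$
The function $u_1(\frac23-u_1)$ has integral zero and changes sign once, from positive to negative. Since $\Sigma^{i-2}$ is non-decreasing in $u_1$, we have $\int u_1(\frac23-u_1)\Sigma^{i-2}\leqslant0$. Thus
$$\int u_1(1-u_1)\Sigma^{i-2}\leqslant\frac13\int u_1\Sigma^{i-2}=\frac{M_{i-1}(s)}{3s},$$
and the result follows.
\end{proof}

\begin{lemma}\label{ratio}
If $n\geqslant6$ and $s\geqslant2$, then
$$\frac{M_n(s+1)}{M_n(s)}\geqslant1+\frac{n}{s-1}.$$
\end{lemma}

\begin{proof}
Denote $(y)_i=y(y-1)\cdots(y-i+1)$. Integrating over the last variable, we have $M_n(s+1)=\sum_j\binom nj\frac{1}{j+1}M_{n-j}(s)$. Hence we must prove that
$$Q:=\sum_{i=0}^{n-1}\frac{(n-1)_i}{(i+2)!}\,\frac{M_{n-1-i}(s)}{M_n(s)}\geqslant\frac1{s-1}.$$
If $n\geqslant5s$, the first bound of Lemma \ref{moments} gives
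$$Q\geqslant\frac1{2s}\left(1+\frac{n-1}{3s}+\frac{(n-1)(n-2)}{12s^2}\right)\geqslant\frac1{2s}\left(1+\frac32+\frac32\right)\geqslant\frac1{s-1}.$$

Assume now that $n<5s$. Set $y=3s+n-1$ and $q_i=(n-1)_i/(y)_i$, so that
$$q_i-q_{i+1}=3s\,\frac{(n-1)_i}{(y)_{i+1}}.$$
The second bound of Lemma \ref{moments} gives $M_{n-1-i}(s)/M_n(s)\geqslant6^{i+1}/(y)_{i+1}$. Therefore
$$sQ\geqslant\sum_{i=0}^{5}\frac{2\cdot6^i}{(i+2)!}\,(q_i-q_{i+1})\geqslant1+q_1+q_2-3q_6,$$
because the first two coefficients are $1$ and $2$, and the other four are at least $3$. We have $q_{i+1}\leqslant q_1q_i$ for $i\leqslant5$ and $q_1<5/8$, so $3q_6\leqslant q_2/2$. It is then enough to check that $q_1+q_2/2\geqslant1/(s-1)$. This holds in the following cases:
\begin{itemize}
\item $s\geqslant5$, since $q_1\geqslant5/(3s+5)$;
\item $s=4$ and $n\geqslant7$, since $q_1\geqslant1/3$;
\item $s=3$ and $n\geqslant8$, since $q_1\geqslant7/16$ and $q_2\geqslant7/40$.
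\end{itemize}

Seven pairs remain. For them we use the identity
$$\frac{M_n(s+1)}{M_n(s)}=\frac{s+1}{n+s+1}\cdot\stir{n+s+1}{s+1}\Big/\stir{n+s}{s}$$
and the following values.
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{cc|rr|cc}
s&n&\stir{n+s+1}{s+1}&\stir{n+s}{s}&M_n(s+1)/M_n(s)&1+n/(s-1)\\ \hline
2&6&3025&127&>7.9&7\\
2&7&9330&255&>10.9&8\\
2&8&28501&511&>15.2&9\\
2&9&86526&1023&>21.1&10\\
3&6&34105&3025&>4.5&4\\
3&7&145750&9330&>5.6&4.5\\
4&6&246730&34105&>3.2&3
\end{array}$$
\end{proof}

\begin{proposition}\label{coefficients}
Assume that $n\geqslant6$ and $(n,r)\neq(6,2),(7,2)$. Then, for $n<m\leqslant N$,
$$C_{n,r}\left(\frac mN\,b_m+\frac{N-m}{N}\,b_{m+1}\right)\leqslant\binom{m-1}{n}.$$
\end{proposition}

\begin{proof}
For $m>n$ set
$$\alpha_m=\frac{m\,b_m}{\binom{m-1}{n}},\qquad\sigma_m=\frac{b_{m+1}}{\binom{m-1}{n}}.$$
The inequality we have to prove is
\begin{equation}\label{goal}
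\alpha_N-\alpha_m\geqslant(N-m)\,\sigma_m.
\end{equation}
Lemma \ref{ratio} says that
\begin{equation}\label{bratio}
\frac{b_m}{b_{m+1}}\leqslant\frac{m-n-1}{m-1}=\frac{m-n}{m}-\frac{n}{m(m-1)}\qquad\text{for }m\geqslant n+2.
\end{equation}
This is the same as $\sigma_{m-1}\leqslant\sigma_m$, so the sequence $\sigma_m$ is non-decreasing. On the other hand,
$$\alpha_{m+1}=\frac{(m+1)(m-n)}{m}\,\sigma_m,\qquad\alpha_m=m\,\frac{b_m}{b_{m+1}}\,\sigma_m.$$
Hence $\alpha_{m+1}-\alpha_m\geqslant\sigma_m$ if and only if
\begin{equation}\label{step}
\frac{b_m}{b_{m+1}}\leqslant\frac{m-n}{m}-\frac{n}{m^2}.
\end{equation}
For $m\geqslant n+2$ this follows from (\ref{bratio}). For $m=n+1$ it reads
$$(n+2)(n+1)^2\leqslant2^{n+2}-2.$$
This is true for $n=8$, where $810\leqslant1022$, and then for all $n\geqslant8$ by induction. Adding up these increments, we obtain (\ref{goal}) whenever $n\geqslant8$ or $m\geqslant n+2$.

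\vskip 2mm

There remains the case $m=n+1$ for $n=6,7$. If $r=1$ there is nothing to prove. If $r\geqslant3$, it suffices to show that $\alpha_{n+3}\geqslant\alpha_{n+1}+2\sigma_{n+1}$, because all later increments are at least $\sigma_{n+1}$. After multiplying by $(n+2)!$, this becomes
$$6\stir{n+3}{3}\Big/\binom{n+2}{2}\geqslant(n+2)(n+1)+2\left(2^{n+2}-2\right).$$
For $n=6$ it is $18150/28\geqslant564$, and for $n=7$ it is $1555\geqslant1092$.
\end{proof}

We arrive at the main result of the paper.

\begin{theorem}\label{main}
Let $(X,0)\subseteq(\bC^{n+r},0)$ be a Newton non-degenerate complete intersection of dimension $n$ whose $r$ equations have the same convenient Newton polyhedron. Assume that $n\geqslant8$, or that $n\in\{6,7\}$ and $r\neq2$. Then
$$C_{n,r}\,p_g(X)\leqslant\mu(X).$$
\end{theorem}

\begin{proof}
Applying Theorem \ref{genus}, Proposition \ref{coefficients} and Proposition \ref{milnor} in turn, we get
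$$C_{n,r}\,p_g(X)\leqslant\sum_{m=n+1}^N\binom{m-1}{n}\sum_{|S|=m}\mu_S=\mu(X).$$
\end{proof}

In view of (\ref{pg}) and (\ref{mu}), the theorem can be stated without any reference to singularities.

\begin{corollary}
Let $n$ and $r$ be as in Theorem \ref{main}, and let $P\subseteq\bR^{n+r}_{\geqslant0}$ be any convenient Newton polyhedron not containing the origin. Let $E(k)$ be the number of lattice points with positive coordinates that are not interior to $kP$. Then
$$C_{n,r}\sum_{k=1}^r(-1)^{r-k}\binom rkE(k)\leqslant\sum_T(-1)^{n+r-|T|}\binom{|T|-1}{r-1}v_T.$$
\end{corollary}

\begin{example}
For $\fq=\fm^d$ we have $\mu_S=(d-1)^{|S|}$ and $E(k)=\binom{kd}{N}$. Hence
$$\mu(X)=\binom{N-1}{n}d^N+O(d^{N-1}),\qquad p_g(X)=b_N\,d^N+O(d^{N-1}).$$
As observed in \cite{KN13}, the quotient tends to $C_{n,r}$. Thus the constant in Theorem \ref{main} cannot be increased.
\end{example}

\begin{remark}
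Theorem \ref{genus} holds in every dimension $n\geqslant3$, and the restrictions on $(n,r)$ come only from Proposition \ref{coefficients}. That proposition is false for $(n,r)=(6,2),(7,2)$, where (\ref{step}) fails at $m=n+1$. These cases therefore require a sharper estimate for $p_g(X)$ than the one obtained here.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS89} A.~Adolphson and S.~Sperber, \emph{Exponential sums and Newton polyhedra: cohomology and estimates}, Ann. of Math. \textbf{130} (1989), 367--406.

\bibitem{AMNB22} J.~\`Alvarez Montaner and L.~N\'u\~nez-Betancourt, \emph{Poincar\'e series of multiplier and test ideals}, Rev. Mat. Iberoam. \textbf{38} (2022).

\bibitem{Biv07} C.~Bivi\`a-Ausina, \emph{Mixed Newton numbers and isolated complete intersection singularities}, Proc. London Math. Soc. \textbf{94} (2007), 749--771.

\bibitem{BH93} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.

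\bibitem{Dur78} A.~H.~Durfee, \emph{The signature of smoothings of complex surface singularities}, Math. Ann. \textbf{232} (1978), 85--98.

\bibitem{Dwo62} B.~Dwork, \emph{On the zeta function of a hypersurface}, Publ. Math. IH\'ES \textbf{12} (1962), 5--68.

\bibitem{Eno21} M.~Enokizono, \emph{Durfee-type inequality for complete intersection surface singularities}, Duke Math. J. \textbf{170} (2021); arXiv:1805.04999.

\bibitem{EF26} D.~Eriksson and G.~Freixas i Montplet, \emph{Spectrum of singularities, analytic torsion and Calabi--Yau degenerations}, arXiv:2609.12849.

\bibitem{Gre75} G.-M.~Greuel, \emph{Der Gau\ss-Manin-Zusammenhang isolierter Singularit\"aten von vollst\"andigen Durchschnitten}, Math. Ann. \textbf{214} (1975), 235--266.

\bibitem{How01} J.~Howald, \emph{Multiplier ideals of monomial ideals}, Trans. Amer. Math. Soc. \textbf{353} (2001), 2665--2671.

\bibitem{KN12} D.~Kerner and A.~N\'emethi, \emph{A counterexample to Durfee's conjecture}, C. R. Math. Acad. Sci. Soc. R. Can. \textbf{34} (2012); arXiv:1109.4869.

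\bibitem{KN13} D.~Kerner and A.~N\'emethi, \emph{The `corrected Durfee's inequality' for homogeneous complete intersections}, Math. Z. \textbf{274} (2013); arXiv:1111.1411.

\bibitem{KN17} D.~Kerner and A.~N\'emethi, \emph{Durfee-type bound for some non-degenerate complete intersection singularities}, Math. Z. \textbf{285} (2017); arXiv:1405.7494.

\bibitem{Kou76} A.~G.~Kouchnirenko, \emph{Poly\`edres de Newton et nombres de Milnor}, Invent. Math. \textbf{32} (1976), 1--31.

\bibitem{LYZ26} Z.~Liu, S.~S.-T.~Yau and M.~Zhang, \emph{The generalized Yau geometric conjecture in higher dimensions}, arXiv:2612.21717.

\bibitem{Mor84} M.~Morales, \emph{Poly\`edre de Newton et genre g\'eom\'etrique d'une singularit\'e intersection compl\`ete}, Bull. Soc. Math. France \textbf{112} (1984), 325--341.

\bibitem{Oka90} M.~Oka, \emph{Principal zeta-function of non-degenerate complete intersection singularity}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{37} (1990), 11--32.

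\bibitem{Sai96} M.~J.~Saia, \emph{The integral closure of ideals and the Newton filtration}, J. Algebraic Geom. \textbf{5} (1996), 1--11.

\bibitem{Tei73} B.~Teissier, \emph{Cycles \'evanescents, sections planes et conditions de Whitney}, Ast\'erisque \textbf{7--8} (1973), 285--362.

\bibitem{VV78} P.~Valabrega and G.~Valla, \emph{Form rings and regular sequences}, Nagoya Math. J. \textbf{72} (1978), 93--101.

\bibitem{YZ06} S.~S.-T.~Yau and L.~Zhang, \emph{An upper estimate of integral points in real simplices with an application to singularity theory}, Math. Res. Lett. \textbf{13} (2006), 911--921.

\end{thebibliography}

\end{document}
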